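\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb N}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\title{A short proof of the local Vizing theorem for multi-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Conley, Greb\'\i k and Pikhurko, building on work of Christiansen, showed that
the edges of any multi-graph can be properly coloured by positive integers so
that each edge $xy$ gets a colour not exceeding
$\max\{d(x)+\pi(x),d(y)+\pi(y)\}$. Here $d(v)$ is the degree of $v$ and $\pi(v)$
is the largest edge multiplicity at~$v$. We give a self-contained one-page
proof. It shows that the bound holds automatically for every proper colouring
that maximises the number of incident pairs $(v,e)$ in which the colour of $e$
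is at most $d(v)+\pi(v)$.
\end{abstract}

\section{Introduction}

An edge colouring is \emph{proper} if edges with a common end-point have
different colours. By the classical theorem of Vizing~\cite{Vizing64} and
Gupta~\cite{Gupta66}, $\Delta+\pi$ colours suffice to colour properly any
multi-graph of maximum degree $\Delta$ and maximum edge multiplicity~$\pi$. The
book~\cite{SSTF} describes the theory that has grown out of this result.

One may ask that large colours be used only next to vertices of large degree.
Bonamy, Delcourt, Lang and Postle~\cite{BDLP} conjectured, and
Christiansen~\cite{Christiansen} proved, that a simple graph can be properly
coloured from $\N:=\{1,2,\dots\}$ with each edge $xy$ receiving a colour at most
$\max\{d(x),d(y)\}+1$. Conley, Greb\'\i k and Pikhurko~\cite{CGP} extended this
to multi-graphs. Writing $\pi(v)$ for the largest edge multiplicity at $v$, they
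call a colouring $\phi$ \emph{local} if
\[
 \phi(e)\le\max\{d(x)+\pi(x),\,d(y)+\pi(y)\}\qquad\text{for every edge } e=xy.
\]

\begin{theorem}[\cite{CGP}]\label{th:main}
The edges of any multi-graph can be given a colouring that is both proper and
local.
\end{theorem}

Dhawan~\cite{Dhawan} generalised the method to lists of colours, and Qi and
Yu~\cite{QiYu} recently studied when locality can be achieved with the minimum
number of colours.

In this note we give a much shorter proof of Theorem~\ref{th:main}, which covers
the list version as well. The proofs in \cite{Christiansen,CGP,Dhawan} work with
partial colourings that must stay local at all times. Exchanging two colours on
a bichromatic path can destroy locality, so the path is processed edge by edge
and cut short at the first violation, and a potential function is then analysed
at the cut. We use the same potential, up to sign and an additive constant, but
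optimise it over \emph{all} proper colourings, local or not. Colours can then be
exchanged along a whole path. This may create many non-local edges, but it
affects the potential only at the two ends of the path. Locality comes out at
the end, as a property of every optimum.

A second simplification concerns the fan. We let it continue only while the
relevant bichromatic path returns to its centre. This rule is injective, so the
fan never runs into itself and one recolouring handles all cases. No partial
colourings, truncated chains or fan inequality are needed. (In particular, we do
not reprove the Local Fan Inequality, from which Theorem~\ref{th:main} is
deduced in~\cite{CGP}.)

The other ingredients are known. The potential is due to
Christiansen~\cite{Christiansen}, and the formulation with lists to
Dhawan~\cite{Dhawan}. Combining a fan with a bichromatic path is Vizing's
idea~\cite{Vizing64}, and Kostochka~\cite{Kostochka} organised the fan argument
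by means of an auxiliary digraph. The overall plan resembles
Fournier's proof~\cite{Fournier} of Vizing's theorem, in which a colouring that
maximises a sum over the vertices turns out to be proper.

A few more lines give the second colouring theorem of~\cite{CGP}.

\begin{theorem}[\cite{CGP}]\label{th:forest}
Let $k\in\N$, and let $G$ be a simple graph of maximum degree at most $k$ whose
vertices of degree $k$ induce a forest. Then $G$ has a proper local colouring
that uses only the colours $1,\dots,k$.
\end{theorem}

\section{Notation and preliminaries}

We write $[k]:=\{1,\dots,k\}$. Throughout, $G=(V,E)$ is a finite multi-graph
without loops. The notation $e=xy$ means that the edge $e$ has end-points $x$
and~$y$. Edges with the same two end-points are \emph{parallel}.

A \emph{colouring} is any map $\phi:E\to\N$. It is \emph{proper at} a vertex $v$
if the edges at $v$ have distinct colours, and a colour is \emph{missing at} $v$
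if none of these edges has it. Given a proper colouring and two colours
$\alpha,\beta$ (possibly equal), the edges coloured $\alpha$ or $\beta$ form a
spanning subgraph of maximum degree at most~$2$. We call its components the
\emph{$(\alpha,\beta)$-components}. If $\alpha$ or $\beta$ is missing at $v$,
then the component containing $v$ is a path, possibly without edges, and $v$ is
an end of it.

Suppose that each vertex $v$ has a finite \emph{list} $L(v)\subseteq\N$. A
colouring $\phi$ is \emph{$L$-local} if $\phi(e)\in L(x)\cup L(y)$ for every
edge $e=xy$. The \emph{score} of $\phi$ \emph{at $v$} is the number of edges at
$v$ whose colour lies in $L(v)$, and the \emph{score} of $\phi$ is the sum of
these numbers over all $v\in V$. A proper colouring is \emph{optimal} if no
proper colouring has a larger score. Optimal colourings exist, since we may give
all edges different colours and the score is always an integer between $0$
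and~$2|E|$.

\section{Fans}

\begin{theorem}\label{th:opt}
If $|L(v)|\ge d(v)+\pi(v)$ for every $v\in V$, then every optimal colouring is
$L$-local.
\end{theorem}

\begin{proof}
Let $\phi$ be a proper colouring with $\phi(e_0)\notin L(x)\cup L(y_0)$ for some
edge $e_0=xy_0$. We construct a proper colouring of larger score. Giving $e_0$ a
new colour that lies in no list does not change the score, so we may assume that
$\phi(e_0)$ lies in no list. Missing colours and components will always refer
to~$\phi$.

At least $\pi(v)$ colours of $L(v)$ are missing at each vertex~$v$. So we can
fix $\alpha\in L(x)$ missing at $x$, and choose for each edge $e=xy$ at $x$ a
\emph{spare colour} $\beta(e)\in L(y)$ missing at $y$, with parallel edges
getting different spare colours. Let $P(e)$ be the $(\alpha,\beta(e))$-component
of $y$, which is a path starting at~$y$. If this path contains $x$, then it ends
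at $x$ with an edge of colour $\beta(e)$. We call this last edge the
\emph{successor} of~$e$.

An edge $f$ is the successor of at most one edge $e=xy$. Indeed, $y$ must be the
other end of the $(\alpha,\phi(f))$-component of $x$, and $e$ must be the unique
edge between $x$ and $y$ with spare colour $\phi(f)$. Moreover, $e_0$ is not a
successor, as its colour lies in no list. Hence, starting from $e_0$ and
repeatedly taking successors, we obtain distinct edges $e_0,\dots,e_m$, where
$m\ge0$ and $e_m$ has no successor. Write $e_i=xy_i$ and $\beta:=\beta(e_m)$.
We have
\begin{equation}\label{eq:fan}
 x\notin P(e_m),\qquad\text{while}\quad x\in P(e_i)\ \text{ and }\
 \beta(e_i)=\phi(e_{i+1})\quad\text{for } i<m.
\end{equation}

\emph{Step 1: give each of $e_0,\dots,e_m$ its spare colour.} At every vertex
other than $x$, the colouring stays proper and the score does not decrease.
At $y_0$ the score increases, because $e_0$ was not counted before.
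By~\eqref{eq:fan}, the only change in the multiset of colours at $x$ is that
$\phi(e_0)$ is replaced by~$\beta$.

Let $Q$ consist of $e_m$ followed by $P(e_m)$. As $x\notin P(e_m)$, this is a
path from $x$ to some vertex $z\ne x$, and its edges are now coloured
$\beta,\alpha,\beta,\dots$ in this order.

\emph{Step 2: exchange $\alpha$ and $\beta$ on $Q$.} This leaves the set of
colours unchanged at every vertex other than $x$ and~$z$. At $x$, the two steps
together replace $\phi(e_0)$ by $\alpha$, so the colouring is proper at $x$ and
the score there has grown by~$1$. At $z$, Step~2 recolours at most one edge, so
it lowers the score by at most~$1$. With the gain at $y_0$ in Step~1, the total
score has grown by at least $1+1-1=1$.

It remains to check that the colouring is proper at~$z$. If not, then some edge
at $z$ outside $Q$ has colour $\alpha$ or~$\beta$. Since $P(e_m)$ is a whole
$(\alpha,\beta)$-component, this edge got its colour in Step~1, so it is $e_i$
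for some $i<m$ with $y_i=z$. Its colour $\beta(e_i)=\phi(e_{i+1})$ is not
$\alpha$, because $\alpha$ is missing at~$x$. Thus $\beta(e_i)=\beta$, and both
$P(e_i)$ and $P(e_m)$ are the $(\alpha,\beta)$-component of~$z$. This
contradicts~\eqref{eq:fan}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $L(v):=[d(v)+\pi(v)]$ and take an optimal colouring. It is proper by
definition and local by Theorem~\ref{th:opt}.
\end{proof}

The argument also gives a polynomial-time algorithm. Start from any proper
colouring and apply the above recolouring as long as some edge violates
locality. The score grows each time, so there are at most $2|E|$ rounds.

\begin{proof}[Proof of Theorem~\ref{th:forest}]
Put $L(v):=[\min\{k,d(v)+1\}]$. Call an edge \emph{bad} if some optimal
colouring gives it a colour outside the lists of both its end-points. An
$L$-local colouring is local and takes values in $[k]$, so it is enough to show
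that no edge is bad.

\begin{claim}\label{cl:bad}
If $e_0=xy_0$ is bad, then there is a bad edge $xy$ with $y\ne y_0$ and
$d(y)=k$.
\end{claim}

\begin{proof}[Proof of Claim]
Take an optimal colouring $\phi$ such that $\phi(e_0)$ lies in no list and is
used on no other edge. If $d(v)<k$ or $v\in\{x,y_0\}$, then some colour of
$L(v)$ is missing at~$v$. So we can follow the proof of Theorem~\ref{th:opt},
except that the edges $xy$ with $y\ne y_0$ and $d(y)=k$ are given no spare
colour and no successor. As before, we obtain distinct edges $e_i=xy_i$ for
$0\le i\le m$, where $e_m$ has no successor. If $e_m$ had a spare colour, then
Steps~1 and~2 would contradict the optimality of~$\phi$. Hence $y_m\ne y_0$ and
$d(y_m)=k$.

Now give $e_0,\dots,e_{m-1}$ their spare colours and give $e_m$ the colour
$\phi(e_0)$. This permutes the colours at $x$, and the result is proper. The
score rises by $1$ at $y_0$, drops by at most $1$ at $y_m$, and drops nowhere
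else. So the new colouring is optimal, and it shows that $e_m$ is bad.
\end{proof}

Suppose that $v_0v_1$ is a bad edge. Applying Claim~\ref{cl:bad} repeatedly, we
extend it to an infinite walk $v_0,v_1,v_2,\dots$ along bad edges such that
$v_i\ne v_{i-2}$ and $d(v_i)=k$ for all $i\ge2$. The first repetition among
$v_2,v_3,\dots$ closes a cycle on vertices of degree $k$, contrary to our
assumption.
\end{proof}

\end{document}
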